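# A short proof of the classification of laminations from the Main Cubioid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blokh, Oversteegen, Ptacek and Timorin proved that every non-empty lamination from the Combinatorial Main Cubioid arises by tuning, or weakly tuning, an invariant quadratic gap by a lamination from the Main Cardioid. We give a short, elementary proof of the full theorem. It uses only basic properties of gaps and Poincaré's theory of monotone circle maps.

## 1. Introduction

### Definitions

We follow [BOPT]. Let $S=\mathbb R/\mathbb Z$ be the boundary of the unit disk, and let $\sigma(x)=3x$ and $\sigma_2(x)=2x$. Arcs are positively oriented, and $xy$ denotes a chord. Distinct chords *cross* if they meet in the open disk. A chord is *critical* if its ends have the same image.

Let $T$ be the convex hull of a closed set $T'\subset S$ of *vertices*. The components of $S\setminus T'$ are its *holes*. A chord joining the ends of a hole is an *edge*, and any other chord joining two vertices is a *diagonal*.

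A *lamination* $\sim$ is a closed equivalence relation on $S$ whose classes are finite and have disjoint convex hulls. We identify a class with its hull. Let $s(x)$ be the next point after $x$ in its class, with $s(x)=x$ for singletons. The lamination is *invariant* if
$$s\circ\sigma=\sigma\circ s.$$
This restates the usual condition that classes cover classes with positive orientation. Quadratic invariant laminations are defined in the same way using $\sigma_2$.

The *leaves* are the non-degenerate chords $x\,s(x)$, and $\sim$ is *empty* if there are none. *Gaps* are the closures of the components of the open disk minus the leaves. *Fatou gaps* are gaps with infinitely many vertices. A *rotational set* is either a periodic class not fixed pointwise by its first return map, or a *Siegel gap*, that is, a periodic Fatou gap with return map of degree one.

The *Combinatorial Main Cubioid* $\mathrm{CU}^c$ consists of the $\sigma$-invariant laminations with at most one rotational set in which every non-degenerate periodic class has a cycle of edges with attached Fatou gaps of the same period as its vertices.

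The *Combinatorial Main Cardioid* $\mathrm{CA}^c$ consists of the following quadratic invariant laminations:

- the empty lamination;
- those with an invariant Siegel gap;
- those with an invariant rotational class and a cycle of Fatou gaps attached to its edges.

An *invariant quadratic gap* is the hull $U$ of a Cantor set $U'=\sigma(U')$ with two properties. First, for each hole $(x,y)$, either $\sigma x=\sigma y$ or $(\sigma x,\sigma y)$ is a hole. Second, a monotone map $\psi_U:S\to S$ collapsing exactly the holes semiconjugates $\sigma|_{U'}$ to $\sigma_2$. It need not be a gap of $\sim$.

Such a $U$ has exactly one hole $H=(a,b)$ of length at least $1/3$ (see §2). The edge $M=ab$ is its *major*. Either $M$ is critical (*regular critical type*) or $M$ is periodic (*periodic type*). In the periodic case put $H_i=(\sigma^ia,\sigma^ib)$. The *vassal* $V(U)$ is the hull of
$$\{x:\ \sigma^ix\in\overline{H_i}\text{ for all }i\ge0\}.$$

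The leaves of the *canonical lamination* $\sim_U$ are the chords that eventually map to $M$ and have no iterate meeting the interior of $U$ or, in the periodic case, of $V(U)$. They include all edges of $U$ and $V(U)$. If no leaf of $\sim$ crosses an edge of $U$, then $\psi_U(\sim)$ denotes the equivalence relation generated by the $\psi_U$-images of the leaves of $\sim$ lying in $U$.

Invariant rotational classes also have canonical laminations. Their definition is recalled in §5, the only place where it is needed.

### The theorem

**Theorem.** *Let $\sim$ be a non-empty $\sigma$-invariant lamination with at most one rotational set. If that set is a class, assume that a Fatou gap is attached to one of its edges. Then there is an invariant quadratic gap $U$ such that $\psi_U(\sim)\in\mathrm{CA}^c$ and one of the following holds.*

1. *$U$ is of regular critical type, no leaf of $\sim$ crosses a leaf of $\sim_U$, and no edge of $U$ is a leaf of $\sim$.*
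2. *Every leaf of $\sim_U$ is a leaf of $\sim$. If $U$ is of periodic type, then $V(U)$ is a gap of $\sim$.*

*Moreover, suppose that $\sim$ is not canonical. Then every invariant quadratic gap satisfying the last two conditions in (1) is of regular critical type.*

The hypotheses hold for every non-empty lamination in $\mathrm{CU}^c$. In the language of [BOPT], alternative (1) says that $\sim$ coexists with $\sim_U$ and weakly tunes it on $U$, and alternative (2) says that $\sim$ tunes $\sim_U$. So this is the Main Theorem of [BOPT], including its parenthetical clause.

### Previous work and what is new

The theorem is due to Blokh, Oversteegen, Ptacek and Timorin [BOPT], with a precursor in [BOPT11]. I know of no other proof. Theirs occupies Sections 2–5 of [BOPT]. It relies on the fixed point theorem of the memoir [BFMOT], Kiwi's results on periodic and wandering gaps [K], and the theory of proper laminations [BMOV]. It proceeds by cases according to the type (A, B, C or D) of the rotational set and the nature of the second critical set.

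What is new here is the proof, which needs neither these three tools nor the classification into types. There are three main simplifications.

- One lemma about monotone circle maps (Lemma 4) replaces the fixed point theorem. It produces both the invariant gap of $\sim$ and the vassal.
- A distance-doubling argument (Lemma 5) shows that a periodic major is a leaf. This replaces the analysis of the second critical set.
- The identity $s\sigma=\sigma s$ lets us check directly that $\psi_U(\sim)$ is an invariant lamination.

The proof also shows that the hypothesis on attached Fatou gaps is needed only for the rotational class.

Several ideas are borrowed. Building $U$ from the orbits that avoid a critical arc, and pushing crossings forward, come from [BOPT]. Condition (B) below is a form of the weak critical portraits of [BOT]. Extracting rotation sets from a critical portrait goes back to Goldberg and Milnor [GM].

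## 2. Background

Fix a non-empty invariant lamination $\sim$. A chord is *free* if no leaf crosses it. A hole is *long* if its length is at least $1/3$. We use the following standard facts, and their analogues for $\sigma_2$.

**(F1) Geometry of gaps** (see [T]). A free chord is a leaf or a diagonal of a unique gap. A set of at least two points, all of whose chords are free, lies in a class or in a Fatou gap. A leaf not approached by leaves from one side bounds a gap on that side. A common vertex of two gaps lies on a leaf. Finite gaps are classes. The vertices of a Fatou gap form a perfect set, only countably many of them lie on leaves, and its diagonals have inequivalent ends.

**(F2) Gap invariance** ([T]; [BMOV, Lemma 3.1 and Theorem 3.2]). A Fatou gap $W$ maps onto a Fatou gap $\sigma W$. For each hole $(x,y)$ of $W$, either $\sigma x=\sigma y$ or $(\sigma x,\sigma y)$ is a hole of $\sigma W$. The boundary map is a composition of a monotone map and a covering of some degree $m\ge1$. Thus every vertex of $\sigma W$ has at least $m$ preimages in $W'$, and $W$ has critical diagonals exactly when $m\ge2$.

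**(F3) Periodic Fatou gaps** [BL]. Collapsing the edges of a periodic Fatou gap semiconjugates its return map to an irrational rotation if the degree is one, and to $x\mapsto mx$ if the degree is $m\ge2$.

**(F4) Poincaré's theorem** (see [Z]). Let $g$ be a continuous monotone circle map of degree one. Either every orbit converges to a periodic orbit and all periods are equal, or a continuous monotone map semiconjugates $g$ to an irrational rotation.

Replacing $\sigma$ on a hole $h$ by a monotone map onto the image hole or point removes $\lfloor3|h|\rfloor$ turns. So the degree of a Fatou gap, or of an invariant quadratic gap, is
$$3-\sum_h\lfloor 3|h|\rfloor .$$
A hole that is not long maps homeomorphically onto a hole three times as long. This has three consequences.

- An invariant Fatou gap of $\sim$ has a long hole, so its degree is at most two.
- An invariant Siegel gap has a critical edge. Otherwise one of its long holes would be periodic, contrary to (F3).
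- An invariant quadratic gap $U$ has exactly one long hole $H=(a,b)$, and $|H|<2/3$. Every other hole eventually maps homeomorphically onto $H$.

If $|H|>1/3$, the holes $H_i$ therefore form a cycle, whose length we denote by $k$. The points of $\overline H$ mapped into $\overline{H_1}$ form the disjoint arcs $[a,b-\frac13]$ and $[a+\frac13,b]$, and $\sigma^k$ maps each of them affinely onto $\overline H$. Hence $\sigma^k$ acts on $V(U)'$ as the full shift on two symbols, and its only fixed points there are $a$ and $b$.

**Lemma 1.** *Let $I$ be an open arc of length $1/3$ with non-periodic ends. There is a unique invariant quadratic gap $U$ with $U'\cap I=\varnothing$. Its vertices are the points whose orbits avoid $I$. Either $H=I$, or $U$ is of periodic type and $\overline I\subset H$.*

*Proof.* Let $g$ equal $\sigma$ off $I$ and be constant on $\overline I$. It has a non-decreasing lift $\tilde g$ of degree two. The uniform limit of $2^{-n}\tilde g^n$ defines a monotone circle map $\psi$ with $\psi g=\sigma_2\psi$. The arc $\overline I$ lies in one fiber of $\psi$, and $g$ maps the fiber over $u$ monotonically onto the fiber over $2u$. So the ends of all fibers, singletons included, form an invariant perfect set that avoids $I$. By expansion it contains no arc. Its hull is an invariant quadratic gap.

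Now let $U$ be any invariant quadratic gap with $U'\cap I=\varnothing$. Then $I\subset H$, and it suffices to show that every orbit starting in $H$ enters $I$. Suppose $H\ne I=(t,t+\frac13)$. Then $a,b$ are periodic, so $\overline I\subset H$. The map $\sigma^k$ pushes points of $(a,t]$ away from $a$, and points of $[t+\frac13,b)$ away from $b$. Its common value at the two ends of $I$ therefore lies in $I$. So each point of $H\setminus I$ moves monotonically under $\sigma^k$ until it enters $I$. ∎

## 3. Portraits

A *portrait* is a pair of distinct, non-crossing, free critical chords $c,d$. They cut off disjoint open arcs $I,J$ of length $1/3$, respectively. Let $E$ be the set of ends of $c$ and $d$. The three *pieces* are
$$\overline I,\qquad \overline J,\qquad S\setminus(I\cup J).$$

A chord crossing neither $c$ nor $d$ has both ends in one piece. Each piece maps onto $S$, weakly preserving cyclic order and identifying only points of $E$. A point outside $\sigma(E)$ thus has one preimage in each piece. It follows that *a Fatou gap of degree $m$ has at least $m-1$ of the chords $c,d$ as diagonals.*

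Call a diagonal of a Fatou gap *generic* if its ends are irrational and lie on no leaf.

**Lemma 2.** *There is a portrait in which each chord either has equivalent ends or is a generic diagonal. If both are diagonals of one Fatou gap, that gap has degree three. Otherwise, if one of them is generic, the orbits of the ends of $c$ are disjoint from those of the ends of $d$. In all cases $E$ contains no periodic point.*

*Proof.* We first show that a closed arc of length at least $1/3$ cut off by a free chord contains such an arc of length exactly $1/3$. Freeness is a closed condition, so there is a shortest such subarc $[x,y]$. Suppose it is longer than $1/3$.

By minimality, leaves do not approach $xy$ from the side of $(x,y)$. So $x,y$ are vertices of a gap $T$ that has a vertex in $(x,y)$. By minimality again, $T$ has no vertex in $[x+\frac13,y)$, and its hole containing $x+\frac13$ is not long. The image of this hole is a hole of $\sigma T$ containing the vertex $\sigma x$, which is absurd.

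Now choose the chords as follows.

- If some Fatou gap has degree three, take two sides of an inscribed equilateral triangle.
- Otherwise, if some Fatou gap has degree two, take one of its critical diagonals, and apply the claim to its long hole.
- Otherwise, apply the claim to the longer side of a leaf, and then to the long side of the resulting critical chord.

For a critical diagonal of a Fatou gap, the stated requirements exclude only countably many of the uncountably many choices. So we can re-choose such diagonals to meet them. Finally, a critical chord with equivalent ends has no periodic end, because $\sigma$ is injective on periodic classes. ∎

**Lemma 3.** *For any portrait, let $e$ be a chord with both ends in $P\setminus E$, where $P$ is a piece.*

(a) *If a leaf $\ell$ crosses $e$, then $\ell$ has both ends in $P$, and $\sigma\ell$ crosses $\sigma e$.*

(b) *If $\sigma e$ is a leaf, then so is $e$.*

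*Proof.* (a) The chord $e$ misses $c$ and $d$, and $\ell$ crosses neither of them. So the ends of $\ell$ lie in $P$. On $P$, the map $\sigma$ preserves cyclic order and identifies the ends of $e$ with no other point.

(b) Write $e=xy$ with $\sigma y=s(\sigma x)$. Then $s(x)\in P$ has the same image as $y$, so $s(x)=y$. ∎

**Lemma 4.** *Suppose $E$ contains no periodic point. Given pieces $P_0,\dots,P_{k-1}$, let*
$$R=\{x:\ \sigma^ix\in P_{i\bmod k}\text{ for all }i\ge0\}.$$
*If $f=\sigma^k$ has no fixed point in $R$, then $R$ meets an $f$-invariant rotational class or an $f$-invariant Fatou gap.*

*Proof.* The set $R$ is compact, and it is non-empty because each piece maps onto $S$. Extend each $\sigma|_{P_i}$ by constants on the holes of $P_i$, and compose these maps. This gives a monotone circle map $g$ of degree one that equals $f$ on $R$. By Lemma 3(a):

$(*)$ If $x,y\in R$ have $\sigma$-orbits avoiding $E$, then every leaf crossing $xy$ has both ends in $R$.

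We look for a set $Q\subset R$ of at least two points, with all chords free, that $f$ maps injectively into itself. There are two cases by (F4).

Suppose $g$ has periodic points. Every $f$-orbit in $R$ converges to a cycle in $R$, and lands on it because $f$ is expanding. Periodic $\sigma$-orbits avoid $E$, so a periodic point has only one $f$-preimage in $R$. Hence $R$ consists of periodic points of one period. It is therefore finite, and $f$ rotates it non-trivially.

Draw $R$ as a regular polygon. The leaves with both ends in $R$ form a rotation-invariant non-crossing family. If $|R|=2$, put $Q=R$. If the center lies on one of these leaves, let $Q$ be its two ends. Otherwise the leaves cut the polygon into cells, and we let $Q$ be the vertex set of the central cell. Then $f(Q)=Q$, and all chords of $Q$ are free by $(*)$.

Suppose instead that $\phi$ semiconjugates $g$ to an irrational rotation. Then $\phi(R)=S$. Let $Q$ consist of the points that are singleton fibers of $\phi$ and whose $\sigma$-orbits avoid $E$. This is an uncountable subset of $R$, and $f$ maps it injectively into itself. If a leaf $\ell$ crossed a chord of $Q$, its ends would lie in $R$ and $\phi(\ell)$ would be non-degenerate. But a non-degenerate chord crosses one of its iterates under an irrational rotation. Then $\ell$ would cross some leaf $f^n\ell$, which is impossible.

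If $Q$ lies in a class, that class is $f$-invariant and rotational. Otherwise $Q$ lies in a unique Fatou gap, which is $f$-invariant. ∎

## 4. Construction of $U$

Assume the hypotheses of the Theorem, and take a portrait from Lemma 2.

### Step 1. The flower

If $\sim$ has a rotational set, call it $G$. It is invariant, being unique. If there is none, apply Lemma 4 with $k=1$ to a piece containing neither fixed point $0,\frac12$. Such a piece exists because these two points are not in $E$. We obtain an invariant Fatou gap $G$, necessarily quadratic.

If $G$ is a class, the attached Fatou gap and its images form a cycle of $q\ge2$ gaps, attached in distinct holes of $G$. Call them *petals*. Their return map fixes an edge, so it has degree at least two. If $G$ is a Fatou gap, let $G$ be the only petal.

Let $F$ be the set of vertices of $G$ and of the petals. It is forward invariant. Any gap other than $G$ and the petals has all of $F$ in the closure of one of its holes.

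### Step 2. Adjusting the portrait

We arrange that $d$ lies in a petal and that the following hold.

**(A)** The orbits of the points $\sigma c$ and $\sigma d$ contain no end of $c$.

**(B)** The orbits of the vertices of $G$ and of the ends of $d$ avoid $I$.

**Case I: both $c$ and $d$ are diagonals of petals.** Then $G$ is a class. Let $W$ be the petal containing $d$. Choose $x\in W'\cap G$ and $x'\in W'\setminus\{x\}$ with $\sigma x'=\sigma x$. Then $x'\notin G$. Replace $d$ by $xx'$.

If $c$ lies in $W$, then $W$ has degree three. Replace $c$ by $x'x''$, where $x''$ is the third preimage of $\sigma x$. If $c$ lies in another petal $W_1$, write $\sigma^jW_1=W$ with $0<j<q$. Replace $c$ by a critical chord of $W_1$ that $\sigma^j$ maps to $x'$.

In both situations the ends of $c$ lie in an open hole $h$ of $G$, and the orbits of $\sigma c$ and $\sigma d$ stay in the arc $S\setminus h$. This arc lies on one side of $c$ and contains the end $x$ of $d$, so it avoids $I$. This proves (A) and (B). The orbits of the ends of $c$ avoid $I$ as well.

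**Case II: at most one of $c,d$ is a diagonal of a petal.** If $G$ is not Siegel, some petal has degree at least two. After renaming, $d$ is a generic diagonal of that petal.

If $G$ is Siegel, it has a critical edge. This edge has both ends in one piece, so it is $c$, or $d$, or the third side of a triangle with sides $c,d$. In the last situation neither $c$ nor $d$ is generic, so the triangle lies in one class. After renaming or replacing a chord, we may assume that $d$ is this edge.

Either way, $c$ is not a diagonal of a petal, and
$$v=\sigma d\ \text{ is an irrational vertex of a petal and lies on no leaf.}$$

Each petal lies on one side of $c$. If $G$ is a class, it contains no end of $c$, so $G$ and all petals lie on the same side. In every case this side contains $d$, so it is the long side. Hence $F\cap I=\varnothing$, which gives (B).

For (A), recall that the ends of $c$ are not periodic. If they are equivalent, the orbit of $v$ misses them because it consists of singleton classes. If $c$ is generic, the orbit of $v$ misses them by Lemma 2.

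**The gap $U$.** In both cases, let $U$ be the gap given by Lemma 1 for the arc $I$. By (B), it contains $G$ and $d$. In Case I we have $H=I$. In Case II we have $F\subset U'$.

### Step 3. Regular critical type

Suppose $H=I$, so that $M=c$. Let $e$ be a leaf of $\sim_U$, with $\sigma^Ne=c$. For $i<N$, the chord $\sigma^ie$ crosses neither $c$ nor $d$, since these lie in $U$. By (A), it has no end in $E$. So Lemma 3 shows that $e$ is free, and that $e$ is a leaf of $\sim$ if $c$ is.

Thus (2) holds if $c$ is a leaf. If it is not, then no edge of $U$ is a leaf, since every edge eventually maps to $c$. Then (1) holds.

### Step 4. Periodic type

We state the key lemma for an arbitrary $U$, since §5 uses it again.

**Lemma 5.** *In Case II, let $U$ be any invariant quadratic gap of periodic type with free edges and with $F\subset U'$. Then its major $M=ab$ is a leaf.*

*Proof.* Otherwise $M$ is a diagonal of a gap $Z$, and $\sigma^kZ=Z$. Since $Z$ has a vertex in $H$, no gap in its cycle is $G$ or a petal.

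The gap $Z$ also has a vertex $y\notin\overline H$. We may take $y\in U'$. Indeed, if $y$ lies in a hole of $U$, the edge of that hole is free and crosses $ay$, so its ends are vertices of $Z$.

Let $D\subset F$ consist of $v$ and the two ends of $d$. No gap $\sigma^nZ$ contains $v$, since $v$ belongs to a petal and to no leaf. Hence no $\sigma^nZ$ meets $D$. By Step 1, all vertices of $\sigma^nZ$ lie in one component of $S\setminus D$.

Put $\psi=\psi_U$. The points of $D$ are irrational, while the edges of $U$ have rational ends. So each point of $D$ is a singleton fiber of $\psi$. Therefore $\psi(D)$ consists of $\psi(v)$ and both its $\sigma_2$-preimages, and for every $n$ the points
$$\sigma_2^n\psi(a),\qquad \sigma_2^n\psi(y)$$
lie in one component of $S\setminus\psi(D)$.

Cut the circle at $\psi(v)$ to get an interval. The map $\sigma_2$ sends each of these components into that interval affinely, with slope two. So the distance in the interval between the two points doubles forever. This is impossible, since $\psi(a)\ne\psi(y)$. ∎

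Now suppose our gap $U$ is of periodic type. Then Case II holds and $\overline I\subset H$. We prove (2).

*The major is a leaf.* The edges of $U$ cross neither $c$ nor $d$. Their ends are rational points of $U'$, so they are not in $E$. Thus each edge has its ends in $P\setminus E$ for some piece $P\ne\overline I$, and its image is again an edge. By Lemma 3(a), the ends of a leaf crossing an edge would have orbits avoiding $I$. Both ends would then lie in $U'$, which is absurd. So the edges are free, and Lemma 5 applies.

*The vassal $V=V(U)$ is a gap.* Put $P_0=\overline I$. For $0<i<k$, the arc $\overline{H_i}$ misses $E$; let $P_i$ be the piece containing it. Define $R$ as in Lemma 4.

If $x\in R$, then $\sigma^kx\in H$. For $0<i<k$, the map $\sigma$ sends $H_i\subset P_i\setminus E$ onto $H_{i+1}$, so downward induction gives $\sigma^ix\in H_i$. Hence $\sigma^iR\subset H_i$ for all $i\geq0$, and $R\subset V'\setminus\{a,b\}$. In particular, $\sigma^k$ has no fixed point in $R$.

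Lemma 4 gives a $\sigma^k$-invariant rotational class or Fatou gap $W$ meeting $R$. Since $G\subset U$, we have $W\ne G$, so $W$ is not rotational. Thus $W$ is a Fatou gap on which $\sigma^k$ has degree at least two.

Each $\sigma^iW$ has a vertex in $H_i$, and $\sigma^iM$ is a leaf. So $\sigma^iW'\subset\overline{H_i}$ for all $i$, that is, $W'\subset V'$. By the degree bound, $W'$ contains both shift-preimages of each of its points. Backward orbits of the shift are dense, so $W=V$.

*Every leaf of $\sim_U$ is a leaf of $\sim$.* The free chord $c$ crosses the chord of $V$ from $a$ to $a+\frac13$. So $c$ is a diagonal of $V$, and hence generic. Thus all points of $E$ are irrational. The iterates of a leaf of $\sim_U$ have rational ends and cross neither $c\subset V$ nor $d\subset U$. Apply Lemma 3(b) repeatedly, starting from $M$.

### Step 5. The relation $\psi_U(\sim)$ is an invariant lamination

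Write $\psi=\psi_U$. We know that all edges of $U$ are free.

**Claim.** *Each fiber of $\psi$ contains at most one point $x$ with $s(x)$ outside that fiber.*

For a fiber $[p,r]$, only $p$ and $r$ can be such points. So we must show that $s(p)$ or $s(r)$ lies in $[p,r]$. This is clear if $pr$ is a leaf, so we may assume $H=I$.

First let $(p,r)=I$, and put $w=s(\sigma p)$. If $w=\sigma p$, then $s$ permutes the three preimages of $w$, so $s(p)$ or $s(r)$ lies in $\{p,r\}$. Otherwise $w$ has a preimage $w'\in I$. The point $s^{-1}(w')$ lies in $\overline I$ and maps to $\sigma p$, so it is $p$ or $r$.

Any other non-degenerate fiber $[p,r]$ misses $E$ by (A). It therefore lies in one piece together with $s(p)$ and $s(r)$. So $s(\sigma p)\in\sigma[p,r]$ implies $s(p)\in[p,r]$, and likewise for $r$. The Claim follows by induction on the time taken to reach $I$.

By the Claim, distinct classes with non-degenerate $\psi$-images have disjoint images. Hence
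$$\asymp\ =\ \{(\psi x,\psi y):x\sim y\}$$
is an equivalence relation. It is closed by compactness, its classes are finite, and they are unlinked because $\psi$ is monotone. Its leaves are the non-degenerate chords $\psi(x)\psi(sx)$. For these, $x$ and $sx$ lie in $U'$, so $\asymp$ equals $\psi_U(\sim)$.

Let $\hat s$ be the successor map of $\asymp$. Then $\hat s(\psi x)=\psi(sx)$ whenever $\psi(sx)\ne\psi x$. Also $\psi\sigma=\sigma_2\psi$ off $I$, by the construction in Lemma 1. We check that $\hat s(2u)=2\hat s(u)$.

Leaves of $\asymp$ map to leaves or points. So the identity holds if the class of $2u$ is a singleton. Otherwise $\hat s(2u)=\psi(sy)\neq 2u$ for some $y\in U'$ with $\psi y=2u$. Choose $x\in U'$ with $\psi x=u$ and $\sigma x=y$.

We can arrange that $sx\notin I$. This is automatic unless $x$ is an end of $c$. In that case either end may serve as $x$, and their successors cannot both lie in $I$, where $\sigma$ is injective. Now
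$$2\psi(sx)=\psi(sy)=\hat s(2u)\ne2u.$$
So $\psi(sx)=\hat s(u)$, and the identity follows.

### Step 6. The lamination $\asymp$ belongs to $\mathrm{CA}^c$

The only possible critical edge of $U$ is $c$. So $d$ is not an edge, and $\psi(d)$ is a diameter.

If $G$ is quadratic, then $U=G$ by Lemma 1, alternative (2) holds, and $\asymp$ is empty.

If $G$ is Siegel, then $\psi(G')$ is an infinite invariant set whose chords are free for $\asymp$. It lies in an invariant Fatou gap of $\asymp$. Since $\asymp$ has the leaf $\psi(d)$, it is non-empty, and this gap has degree one.

Finally, let $G$ be a class. The ends of the fiber over $0$ are fixed by $\sigma$, so the invariant set $\psi(G)$ is not a point. It is thus a non-degenerate invariant class. It is rotational, because $\sigma_2$ has only one fixed point.

Let the petal containing $d$ be attached in the hole $(x,y)$ of $G$. Neither $[x,y]$ nor $[y,x]$ is collapsed by $\psi$, so $\psi(x)\psi(y)$ is an edge of $\psi(G)$. Let $u$ be a non-periodic end of $\psi(d)$. The triangle with vertices $\psi x,\psi y,u$ has free sides, since it comes from a triangle in the petal. As $u\notin\psi(G)$, the triangle lies in a Fatou gap attached to $\psi(G)$. The images of this gap form the required cycle.

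This proves the first assertion of the Theorem.

## 5. The last assertion

Let $G$ be an invariant rotational class. For a hole $h=(x,y)$ of $G$, let $W_h$ be the hull of the points $z$ with $\sigma^iz\in[\sigma^ix,\sigma^iy]$ for all $i\ge0$. The *canonical lamination* $\sim_G$ of [BOPT] identifies the ends of a chord if some iterate has both ends in $G$ and all earlier iterates miss $G$ and the interiors of the $W_h$ with $h$ long.

**Lemma 6.** *If $G$ is quadratic, or if Case I holds, then $\sim$ equals the canonical lamination $\sim_G$.*

*Proof.* Use the original portrait from Lemma 2. In Case I, let $\mathcal W$ be the family of petals. Every hole of $G$ then carries a petal, because every cycle of holes includes a long hole, and that hole contains a point of $E$. If $G$ is quadratic, let $\mathcal W$ consist of $G=U$ and, for periodic type, the cycle of $V(G)$.

Let $K$ be the set of all vertices of members of $\mathcal W$, and let $K_0$ consist of the points of $K$ lying on no leaf. Every hole of $K$ is a hole of a member of $\mathcal W$. Since $E\subset K$, it has length at most $1/3$.

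A critical leaf has its ends in $E$, and ends of generic diagonals lie on no leaf. So the only possible critical leaf is $c$, when it is the major of $G$. Hence $\sigma$ maps each hole of $K$ homeomorphically onto a hole of a member of $\mathcal W$ or, in that last situation, possibly onto $S\setminus\{\sigma c\}$. In either event the image misses a point of $K_0$.

A leaf $\ell$ that is not an edge of $G$ cuts off an open arc $\alpha(\ell)$ inside a hole of $K$, and all of $K_0$ lies on its other side. Thus $\sigma(\alpha(\ell))=\alpha(\sigma\ell)$ unless $\sigma\ell$ is an edge of $G$. Lengths cannot triple forever, so *every leaf eventually maps to an edge of $G$*.

If $G$ is quadratic, every leaf of $\sim$ is therefore a leaf of $\sim_G$. The converse is alternative (2).

In Case I, each hole of a petal either is the hole facing $G$ or eventually maps homeomorphically onto such a hole. So the petals are exactly the gaps $W_h$. Every non-degenerate class eventually maps to $G$, so $x\sim y$ implies $x\sim_Gy$.

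Conversely, let $x\sim_Gy$. The iterates of $xy$ cross neither $c$ nor $d$. Their ends are rational, so the classes of these ends avoid $E$ and each lies in one piece. Classes map onto classes, and $\sigma$ is injective on each $P\setminus E$. Hence $\sigma^{i+1}x\sim\sigma^{i+1}y$ implies $\sigma^ix\sim\sigma^iy$, and so $x\sim y$. ∎

Now suppose $\sim$ is not canonical. By Lemma 6, $G$ is rotational and Case II holds. Let $U$ be any invariant quadratic gap of periodic type such that all leaves of $\sim_U$ are free. It suffices to show that its major $M$ is a leaf.

Suppose instead that $M$ is a diagonal of a gap $Z$. By Lemma 5, $F\not\subset U'$. Being forward invariant, $F$ meets $H$.

If $F\subset\overline H$, then $\sigma d\in\overline H\cap\overline{H_1}$, so $k=1$ and $M$ joins $0$ to $\frac12$. Then $V(U)$ is itself an invariant quadratic gap with major $M$. Its edges are free and it contains $F$. Lemma 5 applied to $V(U)$ gives a contradiction.

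So $M$ separates points of $F$, and by Step 1 the gap $Z$ is $G$ or a petal. Since $M$ is periodic, $G$ is not Siegel and is therefore a class. If $Z=G$, a vertex of $G$ in $H$ would be a third fixed point of $\sigma^k$ in $V(U)'$. Thus $Z$ is a petal. Its period $q\ge2$ divides $k$. Its return map has degree two, because $c$ is not a diagonal of a petal.

The chords $\sigma^iM$ and $\sigma^{i+1}M$ are diagonals of different petals. So $\sigma^{i+1}M$ lies on the same side of $\sigma^iM$ as $G$, and $H_i$ is the opposite side.

Collapse the edges of $Z$ as in (F3). The edge shared with $G$ goes to $0$. The arcs $H_0,H_q,\dots,H_{k-q}$ become disjoint, non-empty, proper subintervals of $(0,1)$, permuted by doubling their ends. The longest one, $(x,y)$, must have length greater than $\frac12$. The next one is then
$$(2x,\,2y-1)\subset(x,y).$$
By disjointness the two coincide, which forces $(x,y)=(0,1)$. This contradiction completes the proof of the Theorem. ∎
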